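# A short proof of global regularity for radial degenerate compressible Navier–Stokes flow outside a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Li and Zhu proved that the isentropic compressible Navier–Stokes equations with viscosity proportional to the density have a unique global classical solution outside a ball, for large radial data with vacuum at infinity and $\gamma>3/2$. We give a short proof that works for every $\gamma>1$ and includes local existence and uniqueness. Existence rests on one contraction at the $H^1$ level and one moment inequality, used at $p=2$ and as $p\to\infty$. No higher-order a priori estimate is needed.

## 1. Introduction

Let $d\in\{2,3\}$, let $a,A,\alpha>0$, and let $\Omega=\{x\in\mathbb R^d:|x|>a\}$. Put $P=A\rho^\gamma$ and $S(U)=\alpha(\nabla U+\nabla U^\top)$. We study
$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho U)=0,\qquad
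(\rho U)_t+\operatorname{div}(\rho U\otimes U)+\nabla P=\operatorname{div}(\rho S(U)),\\
(\rho,U)|_{t=0}=(\rho_0,U_0),\qquad U|_{\partial\Omega}=0,\qquad (\rho,U)\to(0,0)\ \text{ as }|x|\to\infty .
\end{gathered}\tag{1}
$$

We write $C(Z)$ for $C([0,T];Z)$ and $L^p(Z)$ for $L^p(0,T;Z)$. Fix $q\in(3,6]$. Following [1], a *regular solution* on $[0,T]$ is a distributional solution of (1) with $\rho>0$, $\inf_x\rho(t,x)=0$, and
$$
\begin{gathered}
\rho^{\gamma-1}\in C(H^2),\qquad \nabla\ln\rho\in C(L^q),\qquad \nabla^2\ln\rho\in C(L^2),\\
U\in C(H^2)\cap L^2(H^3),\qquad U_t\in C(L^2)\cap L^2(H^1).
\end{gathered}\tag{2}
$$

**Theorem.** *Let $\gamma>1$. Suppose that $\rho_0=\rho_0(|x|)$ and $U_0=u_0(|x|)\,x/|x|$ satisfy $U_0|_{\partial\Omega}=0$ and*
$$
0<\rho_0\in L^1,\qquad \rho_0^{\gamma-1},\,U_0\in H^2,\qquad \nabla\ln\rho_0\in L^q\cap L^\infty,\qquad \nabla^2\ln\rho_0\in L^2 .
$$
*Then (1) has a spherically symmetric classical solution on $(0,\infty)\times\Omega$. For every $T>0$ it is a regular solution on $[0,T]$, and it is the only one, symmetric or not. Moreover,*
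$$
\begin{gathered}
\rho\in C(L^1),\quad (\rho^{\gamma-1})_t\in C(H^1),\quad (\nabla\ln\rho)_t\in C(L^2),\quad \nabla\ln\rho\in L^\infty([0,T]\times\Omega),\\
t^{1/2}U_t\in L^\infty(H^1)\cap L^2(H^2),\qquad t^{1/2}U_{tt}\in L^2(L^2).
\end{gathered}\tag{3}
$$

For $\gamma>3/2$ this is Theorem 1.1 of Cao, Li and Zhu [1]. The condition $U_0|_{\partial\Omega}=0$ is implicit there, since it is forced by (1) and (2).

### Previous work

The proof in [1] builds a multidimensional local theory in $H^2$ and shows that symmetry is preserved. It then propagates the norms in (2) and (3) through fourteen a priori lemmas, and continues the solution by weak compactness. The restriction $\gamma>3/2$ comes from an estimate of $\int_0^t\|\rho^\iota u\|_\infty\,ds$ with $\iota>1/2$. I know of no other proof of the exterior theorem.

Later papers treat the harder case of domains containing the origin.

- Chen, Zhang and Zhu [2] solve the Cauchy problem with far-field vacuum, for $\gamma>1$ if $d=2$ and $1<\gamma<3$ if $d=3$.
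- Huang, Meng and Zhang [3] treat balls, using density-weighted moments of the velocity $u$ and the effective velocity $v$.
- Huang and Li [4, 5], for superlinear viscosities, and Huang, Lei and Meng [6], for flows with swirl in a disk, bound $u$ and $v$ together by comparison arguments.

Inserting such a comparison into [1] would shorten its bound on $v$, but would leave its local theory and higher-order estimates in place.

The effective velocity and its entropy are due to Bresch, Desjardins and Lin [7]. Bounding it in $L^\infty$ to obtain strong solutions goes back to Haspot [8]. The momentum equation with the pressure written as a zeroth-order term in $(u,v)$ appears in [5], and our limit $p\to\infty$ is an integral form of the coupled comparison in [4–6]. Working in $H^1$ is classical for one-dimensional flow without vacuum [9].

### What is new

We use the system for $(u,v,\rho^{\gamma-1})$ to construct the solution as well as to estimate it. This system consists of a semilinear heat equation and two transport equations, and it closes one derivative below (2) in the velocity. This gives four simplifications.

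1. Local existence is Banach's fixed point theorem in a single norm. No compactness argument or propagation of symmetry is needed.
2. One inequality, (14), bounds $\rho$, $u$ and $v$ pointwise. After that, continuation is a linear Gronwall argument.
3. The higher norms in (2) and (3) play no part in continuation. They follow afterwards from the linear heat equation.
4. Uniqueness without symmetry is a single $L^2$ estimate for $(\ln\rho,U)$.

The same proof extends the theorem of [1] to $1<\gamma\le3/2$. Beyond elementary facts on Sobolev spaces and ODEs, the only result we quote is J.-L. Lions' theorem on linear parabolic equations.

## 2. Two linear equations

Put $m=d-1$ and $\nu=2\alpha$. In Sections 2–5 the space variable is $r\in[a,\infty)$, and $\int f$ means $\int_a^\infty f\,r^m\,dr$. The spaces $L^p$ and $H^j$ refer to this measure, and $\|\cdot\|$ is the $L^2$ norm. We set $H^1_0=\{f\in H^1:f(a)=0\}$, with dual $H^{-1}$.

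All derivatives of $x/|x|$ are bounded on $\Omega$. Hence the $H^j(\Omega)$ norms of $f(|x|)$ and of $f(|x|)x/|x|$ are equivalent to $\|f\|_{H^j}$. Since $r^mf(r)^2\le2\|f\|\|f_r\|$, functions in $H^1$ are bounded and tend to zero at infinity. By duality, $L^1\subset H^{-1}$.

Let $Y$ be the space with norm $\|f\|_Y=\|f\|_\infty+\|f_r\|$. It is a unital Banach algebra containing $H^1$, and
$$
\|fg\|_Z\le C\|f\|_Y\|g\|_Z\qquad\text{for }Z\in\{L^2,H^1,Y\}.\tag{4}
$$
Define
$$
E_T=\{u\in C(H^1_0)\cap L^2(H^2):u_t\in L^2(L^2)\},\qquad
Y_T=\{z\in C(Y):z_t\in L^2(L^2)\}.
$$
The norm of $E_T$ is the sum of the three indicated norms. Note that $E_T\subset Y_T$, and that $z\in Y_T$ implies $z-z(0)\in C(H^1)$.

### The heat equation

Let
$$
Df=f_r+\frac mr f,\qquad Bf=-\nu(Df)_r=-\nu f_{rr}-\nu m(f/r)_r .
$$
If $f,g\in H^1$ and one of them vanishes at $a$, then $\int f\,Dg=-\int f_r\,g$. Thus $B$ is the nonnegative self-adjoint operator of the closed form $\nu\int Df\,Dg$ on $H^1_0$. Its domain is $H^2\cap H_0^1$.

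Lions' theorem [10, Theorem 10.9] gives the following for the problem $u_t+Bu=f$, $u(0)=u_0$.

**(H1)** If $u_0\in L^2$ and $f\in L^2(H^{-1})$, there is a unique solution in $C(L^2)\cap L^2(H^1_0)$.

**(H2)** If $u_0\in H^1_0$ and $f\in L^2(L^2)$, then $u\in E_T$ and
$$\|u\|_{E_T}\le C_T\big(\|u_0\|_{H^1}+\|f\|_{L^2(L^2)}\big),$$
with $C_T$ nondecreasing in $T$.

Statement (H2) is the same theorem for the triple $H^2\cap H^1_0\subset H_0^1\subset L^2$. Its bound comes from testing with $u+Bu$.

### The transport equation

Let $w\in E_T$. Then $w$ is bounded and continuous, $w(t,a)=0$, and $w_r\in L^2(C_b)$. So the flow defined by $X_t=w(t,X)$, $X(0,y)=y$, is $C^1$ in $(t,y)$, and each $X(t,\cdot)$ is a diffeomorphism of $[a,\infty)$. Writing $\hat f(t,y)=f(t,X(t,y))$, we have
$$
X_y=\exp\int_0^t\widehat{w_r}\,ds,\qquad X^mX_y=y^m\exp\int_0^t\widehat{Dw}\,ds.\tag{5}
$$
Hence composition with $X(t,\cdot)$ or its inverse is bounded on $L^2$, $H^1$ and $Y$, with norm at most $\exp(C\|w\|_{L^1(H^2)})$. On $L^2$ these operators are strongly continuous in $t$, because continuous functions of compact support are dense.

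**Lemma 1.** *Let $w\in E_T$, $b\in L^2(H^1)$, $g\in L^2(L^2)$ and $z_0\in Y$. Every solution $z\in Y_T$ of*
$$z_t+wz_r=bz+g,\qquad z(0)=z_0,$$
*satisfies*
$$
\sup_{t\le T}\|z\|_Z\le\Lambda\big(\|z_0\|_Z+\|g\|_{L^1(Z)}\big),\qquad Z\in\{L^2,H^1,Y\},
$$
*whenever the right side is finite. Here $\Lambda$ depends only on an upper bound for $\|w\|_{L^1(H^2)}+\|b\|_{L^1(H^1)}$. If $g\in L^2(H^1)$, a solution in $Y_T$ exists.*

*Proof.* By the chain rule the equation reads $\hat z_t=\hat b\hat z+\hat g$, that is,
$$
\hat z=e^{\beta}\Big(z_0+\int_0^te^{-\beta}\hat g\,ds\Big),\qquad \beta=\int_0^t\hat b\,ds\in C(H^1).\tag{6}
$$
Since $\|e^{\pm\beta}\|_Y\le e^{\|\beta\|_Y}$, the estimate follows from (4).

If $g\in L^2(H^1)$, then (6) defines $\hat z\in C(Y)$. We get $z_r=(\hat z_y/X_y)\circ X^{-1}\in C(L^2)$ and $z_t=bz+g-wz_r\in L^2(L^2)$. So $z-z_0\in C(H^1)$ and $z\in Y_T$. ∎

## 3. Local existence

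For $U=u\,x/r$, write $\dot f=f_t+uf_r$. The equations in (1) become
$$
\dot\rho=-\rho\,Du,\qquad
\rho\dot u+P_r=-\rho Bu+\nu\rho_ru_r=\nu D(\rho u_r)-\nu m\frac{\rho u}{r^2}.\tag{7}
$$
In the variables
$$
v=u+\nu(\ln\rho)_r,\qquad k=\frac{A\gamma}{\nu}\rho^{\gamma-1},\tag{8}
$$
the pressure gradient contains no derivative:
$$
P_r=\rho k(v-u).\tag{9}
$$
This leads to the system
$$
\dot u+Bu=(v-u)u_r+k(u-v),\qquad \dot v=k(u-v),\qquad \dot k=-(\gamma-1)k\,Du.\tag{10}
$$
We solve (10) with $u,v,k$ as independent unknowns, and recover (7) and (8) in Lemma 3. The first equation of (10) can be written as
$$
u_t+Bu=F(u,v,k):=(v-2u)u_r+k(u-v).\tag{11}
$$
A *solution of (10) on $[0,T]$* will mean one in $E_T\times Y_T\times Y_T$ with $k(0)\in H^1$. Then $k\in C(H^1)$.

**Lemma 2.** *Let $(u_0,v_0,k_0)\in H^1_0\times Y\times H^1$ have norm at most $N$. Then (10) has a solution with these data on $[0,\tau]$, where $\tau>0$ depends only on $N$.*

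*Proof.* Let $\tau\le1$ and $R=C_1(N+1)$, with $C_1$ from (H2). In this proof $C$ depends on $N$ but not on $\tau$. Given $w\in E_\tau$ with $\|w\|_{E_\tau}\le R$, use Lemma 1 to solve successively
$$
k_t+wk_r=-(\gamma-1)k\,Dw,\qquad v_t+wv_r=-kv+kw,
$$
with data $k_0$ and $v_0$. The lemma gives $\|k\|_{H^1}+\|v\|_Y\le C$, so $\|F(w,v,k)\|\le C$.

Let $\Phi w$ be the solution of $u_t+Bu=F(w,v,k)$ with $u(0)=u_0$. By (H2),
$$\|\Phi w\|_{E_\tau}\le C_1(N+C\sqrt\tau)\le R$$
for small $\tau$.

For two inputs $w_1,w_2$, write $\delta f=f_1-f_2$. The differences $\delta k$ and $\delta v$ vanish at $t=0$ and satisfy
$$
\begin{aligned}
(\partial_t+w_1\partial_r)\delta k&=-(\gamma-1)(Dw_1)\,\delta k-(\gamma-1)k_2\,D\delta w-(k_2)_r\,\delta w,\\
(\partial_t+w_1\partial_r)\delta v&=-k_1\,\delta v+k_1\,\delta w+(w_2-v_2)\,\delta k-(v_2)_r\,\delta w .
\end{aligned}
$$
Lemma 1 with $Z=L^2$, applied to each equation in turn, gives $\|\delta k\|+\|\delta v\|\le C\tau\|\delta w\|_{E_\tau}$. From the formula for $F$,
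$$
\|\delta F\|\le C\|\delta w\|_{H^1}+C\big(1+\|w_1\|_{H^2}\big)\big(\|\delta k\|+\|\delta v\|\big).
$$
So (H2) yields $\|\Phi w_1-\Phi w_2\|_{E_\tau}\le C\sqrt\tau\,\|\delta w\|_{E_\tau}$. For small $\tau$, the map $\Phi$ is a contraction of the closed ball of radius $R$ in $E_\tau$. Its fixed point solves (10). ∎

From now on, $\rho_0$ and $u_0$ are the data of the Theorem, and $v_0,k_0$ are defined by (8). The hypotheses give $u_0\in H^2\cap H^1_0$, $v_0\in Y$ and $k_0\in H^1$.

**Lemma 3.** *For every solution of (10) with these data, there is $\rho>0$ with $\rho(0)=\rho_0$ such that (7), (8) and (9) hold. If hats refer to the flow of $u$, then*
$$
\int\rho f=\int\rho_0\hat f\qquad\text{for all bounded measurable }f.\tag{12}
$$

*Proof.* Define $\rho$ by $\hat\rho=\rho_0\exp(-\int_0^t\widehat{Du}\,ds)$. Then $\dot\rho=-\rho Du$, formula (5) gives (12), and formula (6) gives $k=A\gamma\rho^{\gamma-1}/\nu$.

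Subtracting the first two equations of (10) gives $\dot v-\dot u+(v-u)u_r=-\nu(Du)_r$. By (5), this says
$$
\partial_t\big[(\hat v-\hat u)X_y\big]=-\nu\,\partial_y\widehat{Du}.
$$
Integrating in time gives $(\hat v-\hat u)X_y=\nu\,\partial_y\ln\hat\rho$. This proves (8), and hence (9). Multiplying the first equation of (10) by $\rho$ now gives the momentum equation in (7). ∎

## 4. Global existence

**Lemma 4.** *There is a constant $K$, depending on the data but not on $T$, such that every solution of (10) on $[0,T]$ with these data satisfies*
$$
0<k\le K,\qquad |u|,\,|v|\le e^{2Kt}\max\{\|u_0\|_\infty,\|v_0\|_\infty\}.\tag{13}
$$

*Proof.* By (12), the mass $M=\int\rho$ is constant. The functions $u,v,k$, and hence $\rho$, are bounded on $[0,T]$ by the definition of a solution. So (8) shows that $\rho$ and $P=\nu\rho k/\gamma$ lie in $L^\infty(H^1)$. Also, (12) gives $\frac d{dt}\int\rho f=\int\rho\dot f$ for $f\in Y_T$. These facts justify the computations below.

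For an even integer $p\ge2$, let $I_p=\int\rho\,(u^p+v^p)$. The viscous term in (7) has a sign:
$$
\int u^{p-1}\Big(D(\rho u_r)-m\frac{\rho u}{r^2}\Big)=-\int\rho\Big((p-1)u^{p-2}u_r^2+m\frac{u^p}{r^2}\Big)\le0 .
$$
By (7), (9) and the equation for $v$, it follows that
$$
\boxed{\;I_p'\le p\int\rho\,k\,(u-v)\,(u^{p-1}+v^{p-1}).\;}\tag{14}
$$

*Take $p=2$.* We use $(u-v)(u+v)\le2u(u-v)$, then (9), and then the equation for $k$:
$$
I_2'\le-4\int uP_r=4\int P\,Du=-\frac4{\gamma-1}\,\frac d{dt}\int P .
$$
Hence $I_2\le\mathcal E:=I_2(0)+\frac{4A}{\gamma-1}\int\rho_0^\gamma$. This is finite because $\rho_0\in L^1\cap L^\infty$ and $u_0,v_0\in L^\infty$. Since $\rho$ vanishes at infinity,
$$
a^m\|\rho\|_\infty\le\int|\rho_r|=\frac1\nu\int\rho\,|v-u|\le\frac{\sqrt{2M\mathcal E}}{\nu}.
$$
By (8), this gives $k\le K$.

*Let $p\to\infty$.* Since $(|u|+|v|)(|u|^{p-1}+|v|^{p-1})\le2(u^p+v^p)$, inequality (14) gives $I_p'\le2pKI_p$. Thus
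$$
I_p(t)^{1/p}\le e^{2Kt}(2M)^{1/p}\max\{\|u_0\|_\infty,\|v_0\|_\infty\}.
$$
As $\rho>0$ everywhere, the limit $p\to\infty$ gives (13). ∎

**Proposition 5.** *For every $T>0$, system (10) has a solution on $[0,T]$ with the given data.*

*Proof.* Consider any solution on $[0,T']$ with $T'\le T$. Below, $C$ depends only on $T$ and the data. By Lemma 4, the functions $u$, $v$, $k$ and $k_r=(\gamma-1)k(v-u)/\nu$ are bounded by $C$. Therefore
$$
\|k_t\|=\|uk_r+(\gamma-1)k\,Du\|\le C\|u\|_{H^1},\qquad \|F\|\le C\big(\|u_r\|+\|k\|\big).
$$
Together these give $\|F(t)\|\le C(1+\|u\|_{E_t})$. By (H2),
$$
\|u\|_{E_t}^2\le C+C\int_0^t\|u\|_{E_s}^2\,ds .
$$
Gronwall's lemma gives $\|u\|_{E_{T'}}\le C$. Lemma 1 then bounds $\|k\|_{H^1}$, and in turn $\|v\|_Y$.

So the norm of $(u,v,k)(T')$ in $H^1_0\times Y\times H^1$ is bounded independently of $T'$. Lemma 2 therefore extends the solution by a fixed time step, and finitely many steps reach $T$. ∎

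## 5. Regularity

Let $(u,v,k)$ be the solution on $[0,T]$ given by Proposition 5, and let $\rho$ be as in Lemma 3.

**The velocity.** Put $c=v-2u\in Y_T$. By (4), $F=cu_r+k(u-v)$ lies in $C(L^2)\cap L^2(H^1)$. Both $c$ and $u$ are locally $H^1$ in $(t,r)$, so by smoothing we have the distributional identity
$$
F_t=(cu_t)_r+(c_tu_r-c_ru_t)+\big(k(u-v)\big)_t .
$$
The three terms lie in $L^2(H^{-1})$, $L^2(L^1)$ and $L^2(L^2)$ respectively. Hence $F_t\in L^2(H^{-1})$.

By (H1), there is $z\in C(L^2)\cap L^2(H^1_0)$ with
$$
z_t+Bz=F_t,\qquad z(0)=F(0)-Bu_0\in L^2 .
$$
Integrating in time shows that $u_0+\int_0^tz\,ds$ solves the heat equation with source $F$ and initial value $u_0$. By the uniqueness in (H1), it equals $u$. Therefore
$$
u_t=z\in C(L^2)\cap L^2(H^1_0),\qquad
\nu u_{rr}=u_t-F-\nu m(u/r)_r\in C(L^2)\cap L^2(H^1).\tag{15}
$$
In particular, $u\in C(H^2)\cap L^2(H^3)$.

**The time weights.** Now $u_r$ is bounded, so $F_t=cu_{tr}+c_tu_r+(k(u-v))_t$ lies in $L^2(L^2)$. For almost every $s$ we have $z(s)\in H^1_0$, and (H2) on $[s,T]$ gives
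$$
\sup_{[s,T]}\|z\|_{H^1}^2+\int_s^T\big(\|z\|_{H^2}^2+\|z_t\|^2\big)\,dt\le C\big(1+\|z(s)\|_{H^1}^2\big).
$$
It also gives $u_t\in C((0,T];H^1)$. Integrating the inequality over $s\in(0,T)$, we obtain
$$
\sup_{0<t\le T}t\,\|u_t\|_{H^1}^2+\int_0^Tt\,\big(\|u_t\|_{H^2}^2+\|u_{tt}\|^2\big)\,dt<\infty .
$$

**The density.** The function $\psi=(\ln\rho)_r=(v-u)/\nu$ lies in $Y_T$. So $\nabla\ln\rho$ is bounded, and
$$\nabla\ln\rho-\nabla\ln\rho_0\in C(H^1(\Omega))\subset C(L^q(\Omega)).$$
Next, (4), (10) and (15) give, in turn,
$$
\begin{gathered}
\nu\psi_t=k(u-v)-uv_r-u_t\in C(L^2),\qquad k_r=(\gamma-1)k\psi\in C(H^1),\\
k_t=-uk_r-(\gamma-1)k\,Du\in C(H^1).
\end{gathered}
$$
The density is continuous and has constant mass, so $\rho\in C(L^1)$ by Scheffé's lemma. Since $k(t),u(t)\in H^1$, both $\rho$ and $u$ tend to zero at infinity. This proves (2) and (3), and shows that $(\rho,U)$ is a regular solution.

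**The solution is classical.** The functions $u$, $u_r$, $F$, $\rho_r=\rho\psi$ and $\rho_t=-u\rho_r-\rho Du$ are continuous on $[0,T]\times[a,\infty)$. For $t>0$, $u_t$ is continuous, and by (15) so is $u_{rr}$. Thus (1) holds pointwise for $t>0$.

## 6. Uniqueness

In this section, norms and integrals are over $\Omega$. Let $(\rho,U)$ be the solution constructed above, and note that $\nabla U$ and $\nabla\ln\rho$ are bounded. Let $(\tilde\rho,\tilde U)$ be any regular solution on $[0,T]$ with the same data. We do not assume that it is symmetric.

By (2) and the continuity equation, both densities are positive, bounded, continuous and locally $H^1$ in $(t,x)$. So we may divide (1) by the density. With $\ell=\ln\rho$ and $h(\ell)=\frac{A\gamma}{\gamma-1}e^{(\gamma-1)\ell}$, this gives
$$
\ell_t+U\cdot\nabla\ell+\operatorname{div}U=0,\qquad
U_t+U\cdot\nabla U+\nabla h(\ell)=\operatorname{div}S(U)+S(U)\nabla\ell,
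$$
and likewise for $(\tilde\ell,\tilde U)$.

Put $\sigma=\tilde\ell-\ell$, $W=\tilde U-U$ and $\eta=h(\tilde\ell)-h(\ell)$. Since $\ell$ and $\tilde\ell$ are bounded above, $|\eta|\le C|\sigma|$. Subtracting the equations gives
$$
\begin{aligned}
\sigma_t+\tilde U\cdot\nabla\sigma&=-W\cdot\nabla\ell-\operatorname{div}W,\\
W_t-\operatorname{div}S(W)&=-\tilde U\cdot\nabla W-W\cdot\nabla U+S(W)\nabla\ell-\nabla\eta+S(\tilde U)\nabla\sigma .
\end{aligned}
$$

Uniformly in time, $\nabla\sigma\in L^q$ and $\tilde U,W\in L^2\cap L^\infty$. So $|\tilde U||\nabla\sigma|$ and $|W||\nabla\sigma|$ lie in $L^\infty(L^2)$. The first equation and $\sigma(0)=0$ then show that $\sigma$ is Lipschitz in time with values in $L^2$. It follows that, for almost every $t$, the fields $\sigma^2\tilde U$ and $\sigma S(\tilde U)^\top W$ lie in $W^{1,1}(\Omega)$ and have zero trace. This justifies the integrations by parts below.

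Let $G=1+\|\tilde U\|_{H^3}$, which lies in $L^2(0,T)$. Since $d\le3$, Sobolev's inequalities give
$$\|\nabla\tilde U\|_\infty\le CG,\qquad \|S(\tilde U)^\top W\|_{H^1}\le CG\|W\|_{H^1}.$$
Testing the two equations with $\sigma$ and $W$, we obtain
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\sigma\|^2&\le CG\|\sigma\|^2+C\|\sigma\|\,\|W\|_{H^1},\\
\tfrac12\tfrac d{dt}\|W\|^2+\alpha\|\nabla W\|^2
&\le C\|W\|\,\|W\|_{H^1}+\int\eta\operatorname{div}W-\int\sigma\operatorname{div}\big(S(\tilde U)^\top W\big)\\
&\le C\big(\|W\|+G\|\sigma\|\big)\|W\|_{H^1}.
\end{aligned}
$$
Adding these and using Young's inequality gives
$$
\frac d{dt}\big(\|\sigma\|^2+\|W\|^2\big)\le CG^2\big(\|\sigma\|^2+\|W\|^2\big).
$$
By Gronwall's lemma, $\sigma=0$ and $W=0$.

In particular, the solutions constructed for different $T$ agree on their common interval, so they define one global solution. This proves the Theorem. ∎

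**Remark.** The shallow water result [1, Theorem 1.2] also follows. Two of its three viscous terms are special cases of (1) with $d=\gamma=2$. The third has $S(U)=\nabla U$. On radial fields this agrees with our $S$ for $\alpha=1/2$, and Section 6 applies to it unchanged.
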